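\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Lattice points in a translated polygon and feedback arc sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  The polygon translation problem asks the following about a rational
  convex polygon $P$ and a number $k$:
  \begin{quote}
    Does some horizontal translate of $P$ contain at most $k$ integer
    points?
  \end{quote}
  Eisenbrand and H\"ahnle proved that this problem is $NP$-hard, using
  simultaneous Diophantine approximation and arithmetic progressions.
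  We give a short proof by a single reduction from the feedback arc set
  problem. The polygon is obtained by sorting two lists of integer
  slopes, and the digits of the translation parameter encode an
  ordering of the vertices of the graph. The proof shows that the
  problem is $NP$-hard even for polygons with integer vertices.
\end{abstract}

\section{Introduction}

In fixed dimension, integer points in rational polytopes can be found
in polynomial time by Lenstra's algorithm~\cite{Len83} and counted in
polynomial time by Barvinok's algorithm~\cite{Bar94}. Barvinok and
Pommersheim~\cite{BP99} showed that one can even compute a formula for
the number of integer solutions of $Ax \leq b$ as a function of~$b$.
Minimizing this function is a different matter. Eisenbrand and
H\"ahnle~\cite{EH13} proved that it is $NP$-hard already when the
dimension is two and $b$ ranges over a line segment. To state their
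result, let $e_1 = (1,0)^T$, and for a polygon $P \subseteq \R^2$ write
\[
  L_P(\lambda) = |(P - \lambda e_1) \cap \Z^2|.
\]
This function has period $1$. The hard problem is the following.
\begin{quote}
  \textsc{Polygon Translation}

  \begin{tabular}{ll}
    Given:  & a convex polygon $P = \{x \in \R^2 : Ax \leq b\}$
              with $A, b$ rational, and $k \in \N$ \\
    Decide: & $\exists \lambda \in [0,1] :~ L_P(\lambda) \leq k$
  \end{tabular}
\end{quote}

The proof in~\cite{EH13} starts from Lagarias' theorem that
simultaneous Diophantine approximation is $NP$-hard~\cite{Lag85}. That
problem is reduced to finding a point close to each of several
arithmetic progressions. Each progression is then represented by a
quadrilateral, and the quadrilaterals are stacked, with coordinates
chosen so that their sides extend to a convex polygon without adding
integer points. Nguyen and Pak~\cite{NP18} later proved hardness for
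polytopes in $\R^6$ with at most $64$ vertices, by a reduction from
quadratic congruences. Their construction does not apply in the plane.

\subsubsection*{Contributions of this paper}

We give a direct proof that \textsc{Polygon Translation} is $NP$-hard.
From a directed graph $G$ we construct a convex polygon $P$ with
integer vertices such that
\[
  \min_{0 \leq \lambda \leq 1} L_P(\lambda) = \operatorname{area}(P) + \tau(G),
\]
where $\tau(G)$ is the least number of arcs whose removal makes $G$
acyclic. The boundary of $P$ consists of integer steps of horizontal
length one. Each step contributes one rounded multiple of $\lambda$ to
the count, wherever it is placed, so convexity is achieved just by
sorting the steps. Four steps suffice to compare two fractional parts,
and we make one such comparison for each arc of~$G$. The only result
needed for the hardness proof is Karp's theorem that the feedback arc
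set problem is $NP$-complete~\cite{Kar72}. We also verify membership in
$NP$. The second result of~\cite{EH13}, an approximation scheme, is not
treated here.

\bigskip

\noindent
Several ingredients of the reduction have appeared before. Eisenbrand
and H\"ahnle count along vertical lines in their \emph{algorithm} for
thin polygons~\cite[Lemma~7]{EH13}. Nguyen and Pak~\cite{NP18} represent
a floor function by a trapezoid that meets one vertical lattice line,
and they store two variables in the digits of one parameter.
Tokmachev~\cite{Tok24} writes the number of integer points in a shifted
lattice polygon as a sum over its edges, and Freyer and
Hofst\"atter~\cite{FH26} characterize the functions that arise in this
way. Lemma~\ref{lemma:floor-sum} below is an elementary instance of such
formulas, and we prove it from scratch. Balanced sums of floor functions
go back to Landau's work on factorial ratios, see~\cite{Bob09}. Finally,
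differences of vertex labels modulo a period are the basic objects of
periodic event scheduling~\cite{SU89}, and to our recollection their
link with linear ordering problems is known in that field.

\section{Translating a lattice polygon is NP-complete}

We first show that a polygon can realize any balanced sum of floor and
ceiling functions. Then we use such a sum to count the backward arcs of
a vertex ordering. Throughout, $\{x\} = x - \lfloor x \rfloor$ is the
fractional part of $x$.

\subsection{Lattice polygons and their floor sums}

The following lemma contains all the geometry that we need.
Figure~\ref{fig:one-arc} shows a small case.

\begin{lemma}
  \label{lemma:floor-sum}
  Let $\alpha_1, \ldots, \alpha_N, \beta_1, \ldots, \beta_N$ be integers,
  not all equal, with $\sum_i \alpha_i = \sum_i \beta_i$. One can compute
  in polynomial time a convex polygon $P$ with integer vertices,
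  described by inequalities, and its area $M \in \N$, such that
  \begin{equation}
    \label{eq:floor-sum}
    L_P(\lambda) \geq M + \sum_{i=1}^N
      \bigl( \lfloor \alpha_i \lambda \rfloor - \lceil \beta_i \lambda \rceil + 1 \bigr)
    \qquad \text{for } 0 \leq \lambda < 1,
  \end{equation}
  with equality if $\lambda \neq 0$.
\end{lemma}

\begin{proof}
  The sum in~\eqref{eq:floor-sum} is unchanged if either list is
  permuted, so we may assume that $\alpha_1 \geq \cdots \geq \alpha_N$
  and $\beta_1 \leq \cdots \leq \beta_N$. Let $f, g : [0,N] \to \R$ be
  the continuous functions with $f(0) = g(0) = 0$ that have slopes
  $\alpha_i$ and $\beta_i$, respectively, on $[i-1,i]$. Then $f$ is
  concave, $g$ is convex, and both take integer values at integers. The
  concave function $f - g$ vanishes at $0$ and at $N$, so $f \geq g$.
  Since the slopes are not all equal, $f \neq g$. Hence
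  \[
    P = \{ (x,y) \in \R^2 :~ 0 \leq x \leq N, \ g(x) \leq y \leq f(x) \}
  \]
  is a two-dimensional convex polygon with integer vertices. It is
  described by one inequality for each linear piece of $f$ and $g$,
  together with $0 \leq x \leq N$. By the trapezoid rule, its area is
  $M = \sum_{i=1}^N \bigl( f(i-1) - g(i-1) \bigr)$.

  Now $L_P(\lambda)$ counts the points of $P$ with $x \in \lambda + \Z$
  and $y \in \Z$. For $1 \leq i \leq N$, the line $x = i - 1 + \lambda$
  meets $P$ in the nonempty segment
  $g(i-1) + \beta_i \lambda \leq y \leq f(i-1) + \alpha_i \lambda$.
  The number of integers $y$ in this range is
  \[
    f(i-1) - g(i-1) + \lfloor \alpha_i \lambda \rfloor - \lceil \beta_i \lambda \rceil + 1.
  \]
  Summing over $i$ gives the right-hand side of~\eqref{eq:floor-sum}. If
  $\lambda \neq 0$, no other line with $x \in \lambda + \Z$ meets $P$.
\end{proof}

\begin{figure}
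  \begin{center}
    \begin{tikzpicture}
      \begin{scope}
        \draw[very thick,fill=black!10]
          (-0.556,0) -- (0.444,0) -- (1.444,1) -- (0.444,3) -- cycle;
        \foreach \x in {-1,0,1,2} \foreach \y in {0,1,2,3}
          \fill[gray] (\x,\y) circle (1pt);
        \fill[red] (0,0) circle (2.5pt);
        \fill[red] (0,1) circle (2.5pt);
        \fill[red] (1,1) circle (2.5pt);
        \node at (0.5,-0.6) {$\lambda = 5/9$};
      \end{scope}
      \begin{scope}[xshift=6cm]
        \draw[very thick,fill=black!10]
          (-0.778,0) -- (0.222,0) -- (1.222,1) -- (0.222,3) -- cycle;
        \foreach \x in {-1,0,1,2} \foreach \y in {0,1,2,3}
          \fill[gray] (\x,\y) circle (1pt);
        \fill[red] (0,0) circle (2.5pt);
        \fill[red] (0,1) circle (2.5pt);
        \fill[red] (0,2) circle (2.5pt);
        \fill[red] (1,1) circle (2.5pt);
        \node at (0.5,-0.6) {$\lambda = 7/9$};
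      \end{scope}
    \end{tikzpicture}
  \end{center}
  \caption{Two translates $P - \lambda e_1$ of the polygon with upper
    slopes $3, -2$ and lower slopes $0, 1$, whose area is $3$. The proof
    of Theorem~\ref{thm:hardness} assigns this polygon to the graph with
    two vertices and the single arc $(1,2)$. On the left,
    $\lambda = 0.12$ in base $3$, the arc points forward, and there are
    $3$ integer points. On the right, $\lambda = 0.21$ in base $3$, the
    arc points backward, and there are $4$.}
  \label{fig:one-arc}
\end{figure}

\subsection{Feedback arc sets and fractional parts}

A \emph{feedback arc set} of a directed graph $G = (V,E)$ is a set
$F \subseteq E$ that contains an arc of every directed cycle. Thus
$\tau(G)$ is the minimum size of a feedback arc set. Karp~\cite{Kar72}
showed that the following problem is $NP$-complete.
\begin{quote}
  \textsc{Feedback Arc Set}

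  \begin{tabular}{ll}
    Given:  & a directed graph $G$ and $r \in \N$ \\
    Decide: & $\tau(G) \leq r$
  \end{tabular}
\end{quote}

\begin{theorem}
  \label{thm:hardness}
  Polygon Translation is $NP$-hard, even for polygons with integer
  vertices.
\end{theorem}

\begin{proof}
  Let $G = (V,E)$ and $r$ be an instance of Feedback Arc Set, with
  $V = \{1, \ldots, n\}$ and, without loss of generality,
  $E \neq \emptyset$. Put $w_v = (n+1)^{v-1}$ for $v \in V$. For each arc
  $(u,v) \in E$, add
  \[
    w_u - w_v \ \text{ and } \ w_v \ \text{ to the list of the } \alpha_i,
    \qquad
    w_u \ \text{ and } \ 0 \ \text{ to the list of the } \beta_i.
  \]
  The two lists have the same length and the same sum. Their entries are
  not all equal, and each has $O(n \log n)$ bits.
  Lemma~\ref{lemma:floor-sum} therefore yields a polygon $P$ and its area
  $M$ in polynomial time. We claim that
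  \begin{equation}
    \label{eq:claim}
    \min_{0 \leq \lambda \leq 1} L_P(\lambda) = M + \tau(G).
  \end{equation}
  The theorem then follows by taking $k = M + r$. Since
  $L_P(1) = L_P(0)$, it suffices to consider $0 \leq \lambda < 1$.

  Given such a $\lambda$, label each vertex $v$ with
  $\theta_v = \{ w_v \lambda \}$, and let
  \[
    F(\lambda) = \{ (u,v) \in E :~ \theta_u \geq \theta_v \}.
  \]
  The arc $(u,v)$ contributes
  \[
    \lfloor (w_u - w_v) \lambda \rfloor + \lfloor w_v \lambda \rfloor
      - \lceil w_u \lambda \rceil + 2
    = \bigl( 1 + \lfloor \theta_u - \theta_v \rfloor \bigr)
      + \bigl( 1 - \lceil \theta_u \rceil \bigr)
  \]
  to the sum in~\eqref{eq:floor-sum}, because the integer parts of
  $w_u \lambda$ and $w_v \lambda$ cancel. On the right, the first
  summand is $1$ if $\theta_u \geq \theta_v$ and $0$ otherwise. The
  second is $1$ if $\theta_u = 0$ and $0$ otherwise. As
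  $\theta_1 = \lambda$, we obtain
  \begin{equation}
    \label{eq:backward}
    L_P(\lambda) \geq M + |F(\lambda)|,
    \qquad \text{with equality if all labels are nonzero.}
  \end{equation}

  The labels cannot increase strictly along every arc of a cycle. Hence
  $F(\lambda)$ is a feedback arc set, and $L_P(\lambda) \geq M + \tau(G)$
  for every $\lambda$.

  For the reverse inequality, let $F$ be a minimum feedback arc set.
  Since $(V, E \setminus F)$ is acyclic, there is a bijection
  $\pi : V \to \{1, \ldots, n\}$ with $\pi(u) < \pi(v)$ for all
  $(u,v) \in E \setminus F$. Choose the number $\lambda \in (0,1)$ whose
  expansion in base $n+1$ is
  \[
    \lambda = 0.\,\pi(1)\,\pi(2) \ldots \pi(n).
  \]
  Multiplication by $w_v$ shifts this expansion by $v - 1$ places, so
  $\theta_v = 0.\,\pi(v) \ldots \pi(n)$. Thus all labels are nonzero, and
  $\pi(u) < \pi(v)$ implies $\theta_u < \theta_v$. It follows that
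  $F(\lambda) \subseteq F$, and \eqref{eq:backward} gives
  $L_P(\lambda) \leq M + \tau(G)$. This proves~\eqref{eq:claim}.
\end{proof}

\subsection{Membership in NP}

It remains to exhibit a short certificate. To check it we use Barvinok's
theorem~\cite{Bar94}: in fixed dimension, the number of integer points
in a rational polytope can be computed in polynomial time.

\begin{theorem}
  Polygon Translation is $NP$-complete.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:hardness}, we only have to show that the problem
  is in $NP$. Scale the inequalities so that $A$ and $b$ are integral,
  and let $D$ be the product of the absolute values of the nonzero
  entries in the first column of $A$. A point $z \in \Z^2$ lies in
  $P - \lambda e_1$ if and only if $A_{i1} \lambda \leq b_i - (Az)_i$ for
  every row $i$. Each of these conditions either does not involve
  $\lambda$ or compares $\lambda$ with an integer multiple of $1/D$. So
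  $L_P$ is constant on every open interval between consecutive multiples
  of $1/D$, and its minimum over $[0,1]$ is attained at a multiple of
  $1/(2D)$. Such a $\lambda$ has polynomial encoding length, and
  $L_P(\lambda) \leq k$ can be verified in polynomial time by Barvinok's
  theorem.
\end{proof}

\end{document}
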